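\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\Def}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Exact gauges for compression and rotation]{Exact gauges for compression and rotation under homeomorphisms with exponentially integrable distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For planar homeomorphisms with $p$-exponentially integrable distortion we determine how much compression and rotation can occur outside a set of zero Hausdorff measure. The bound includes the second order term, and its remainder cannot be improved. It follows that the level sets of the multifractal spectra have the exact gauge $t^s\log(1/t)$. We also characterize, for every $s\in(0,2)$, the gauge functions that give positive measure to all images of sets of positive $s$-dimensional measure.
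\end{abstract}

\maketitle

\section{Introduction}

Consider a homeomorphism $f:\C\to\C$ whose distortion satisfies $e^{pK_f}\in L^1_{\rm loc}$, where $p>0$. Herron and Koskela \cite{HK} showed that $f$ can shrink a small distance $r$ at most to $\exp(-\frac cp\log^2\frac1r)$, and Hitruhin \cite{H1} bounded the rotation at the scale $r$ by $\frac cp\log^2\frac1r$. The compression of sets is therefore measured with gauge functions of the form
\begin{equation}\label{scale}
h_a(t)=e^{-a\sqrt{p\log(1/t)}}.
\end{equation}
Given $s\in(0,2)$, the problem is to find the gauges $h$ for which
\begin{equation}\label{implication}
\Hm^s(E)>0\quad\Longrightarrow\quad \Hm^{h}(f(E))>0
\end{equation}
for all such $f$ and all $E\subset\C$. Zapadinskaya \cite{Zap} proved \eqref{implication} for $h_a$ with $a=cs$, and Clop and Herron \cite{CH} gave counterexamples for every $a>2s/(2-s)$. For $s$ near $2$, Hitruhin \cite{H3} reached an exponent $a$ of order $(2-s)^{-1/2}$ by estimating the multifractal spectra. His bounds allow compression and rotation of order $\frac{2-s}{p}\log^2\frac1r$ on a set of dimension $s$, his examples have the factor $(2-s)^2$ instead, and he asked which is correct.

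We solve these problems at the level of individual gauge functions. Neither Hausdorff dimension nor the scale \eqref{scale} is fine enough to express the answer. For $z\in\C$ and $\lambda\ne0$ write
\[
L=\log\frac1{|f(z+\lambda)-f(z)|},\qquad
\Theta=\arg\frac{f(z+\lambda)-f(z)}{\lambda},\qquad
T=\log\frac1{|\lambda|},
\]
with a fixed continuous branch of the argument. We treat compression and rotation together through
\[
X_\gamma(z,\lambda)=(1-\gamma^2)L+2\gamma\Theta,\qquad\gamma\in\mathbb R.
\]
Thus $X_0=L$ and $X_{\pm1}=\pm2\Theta$, and for $L>0$ the maximum over $\gamma$ is $L+\Theta^2/L$. Call a gauge $\varphi$ \emph{admissible} if $\varphi(t)/t^\kappa$ is non-increasing near $0$ for some $\kappa<2$, and put
\[
b(r)=\log\frac{\varphi(r)}{r^2\log(1/r)}.
\]

\begin{theorem}\label{main}
Let $p>0$, let $f:\C\to\C$ be a homeomorphism with $p$-exponentially integrable distortion, and let $\varphi$ be admissible. Then for $\Hm^\varphi$-almost every $z$,
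\begin{equation}\label{maineq}
\lim_{\lambda\to0}\frac1T\left(X_\gamma(z,\lambda)-\frac{b(|\lambda|)^2}{4p}\right)=-\infty,
\end{equation}
uniformly for $\gamma$ in bounded sets.
\end{theorem}

For example, at $\Hm^s$-almost every point and for every constant $M$, both $L$ and $2|\Theta|$ are eventually smaller than
\[
\frac{(2-s)^2}{4p}\,T^2-\frac{2-s}{2p}\,T\log T-MT.
\]
The first term shows that the square in Hitruhin's question is correct. The other two terms give the exact size of the level sets.

\begin{theorem}\label{spectra}
Fix $p>0$, $s\in(0,2)$, $\gamma\in\mathbb R$ and an admissible $\varphi$. Let $E_f$ be the set of points $z$ such that
\[
X_\gamma(z,\lambda)\ge\frac{(2-s)^2}{4p}\log^2\frac1{|\lambda|}
\]
along some sequence $\lambda\to0$. Then $\Hm^\varphi(E_f)=0$ for every homeomorphism $f$ with $p$-exponentially integrable distortion if and only if
\[
\limsup_{t\to0}\frac{\varphi(t)}{t^s\log(1/t)}<\infty.
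\]
\end{theorem}

The cases $\gamma=0$ and $\gamma=\pm1$ sharpen Theorems 1 and 3 of \cite{H3}. For quasiconformal mappings the dimension of the corresponding sets was found by Astala, Iwaniec, Prause and Saksman \cite{AIPS}, and their gauged measures were studied by Bongers \cite{B}. For integrable distortion see \cite{H2}.

Our next result settles \eqref{implication} for all gauges and all $s\in(0,2)$.

\begin{theorem}\label{compression}
Fix $p>0$ and $s\in(0,2)$, and let
\begin{equation}\label{gauge}
h(t)=\left(\frac{e^{-2\sqrt{p\log(1/t)}}}{\sqrt{\log(1/t)}}\right)^{\frac s{2-s}}.
\end{equation}
If $f:\C\to\C$ is a homeomorphism with $p$-exponentially integrable distortion and $f(E)$ has $\sigma$-finite $\Hm^h$-measure, then $\Hm^s(E)=0$.

Conversely, if $\tilde h$ is any gauge with $\liminf_{t\to0}\tilde h(t)/h(t)=0$, then there are such a homeomorphism $f$ and a compact set $E$ with $\Hm^s(E)>0$ and $\Hm^{\tilde h}(f(E))=0$.
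\end{theorem}

So \eqref{implication} holds for $\tilde h$ exactly when $\liminf\tilde h/h>0$. In particular it holds at the endpoint $a=2s/(2-s)$ of the Clop--Herron examples, with a power of the logarithm to spare. All the sharpness statements come from the following examples, which show that the divergence in \eqref{maineq} can be arbitrarily slow.

\begin{theorem}\label{example}
Fix $p>0$, $\gamma\in\mathbb R$, an admissible $\varphi$, and sequences $r_n\to0$ and $M_n\to\infty$. Write $T_n=\log(1/r_n)$. After passing to a subsequence, there are a homeomorphism $f$ with $p$-exponentially integrable distortion and a compact set $E$ with $\Hm^\varphi(E)>0$ such that
\[
X_\gamma(z,\lambda)\ge\frac{b(r_n)^2}{4p}-M_nT_n
\quad\text{and}\quad \Theta=\gamma L+O(T_n)
\]
for $z\in E$, $|\lambda|=r_n$ and large $n$. Moreover, $E$ is covered by at most $2/\varphi(r_n)$ discs of radius $r_n$ centred in $E$.
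\end{theorem}

In place of the modulus estimates of \cite{H3}, we bound the energy of $f^{-1}$ on circles around the image points. This gives the compression estimate together with a non-negative deficit. The main work is to show that the deficit controls all the rotation which these circles do not detect. That proves Theorem \ref{main} for small $\gamma$. We reach the other values with a holomorphic motion and the Schwarz--Pick lemma, following the idea of \cite{AIPS}. Gauges very close to $t^2$, such as $t^2\log(1/t)$, are not covered, and we do not consider expansion of dimension.

\section{Prerequisites}

A sense-preserving homeomorphism $f\in W^{1,1}_{\rm loc}(\C)$ has \emph{finite distortion} if $|Df|^2\le KJ_f$ almost everywhere for some measurable $K\ge1$ which is finite almost everywhere. Here $|\cdot|$ is the operator norm, and $K=K_f$ will denote the least such function. The distortion is \emph{$p$-exponentially integrable} if $e^{pK}\in L^1_{\rm loc}$.

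We fix such an $f$ and an open disc $D$ centred at the origin, and write $g=f^{-1}$. The letter $C$ denotes absolute constants, while $C_f$ may depend on $f$, $p$, $D$ and the branch of the argument. By Jensen's inequality, for $z\in D$ and $r\le C_f$,
\begin{equation}\label{jensen}
\int_{B(z,r)}(K+1)\le C_f\,r^2\log(2+1/r).
\end{equation}
By \cite{HKO}, see also \cite[Chapter 21]{AIM}, $g\in W^{1,2}_{\rm loc}$ and $\int_{f(E)}|Dg|^2=\int_EK$ for Borel sets $E$. The Hilbert--Schmidt norm satisfies $\|Dg\|^2\le|Dg|^2+J_g$. Hence for every Borel function $W\ge0$,
\begin{equation}\label{energy}
\int W\|Dg\|^2\le\int (W\circ f)(K+1).
\end{equation}

Since $g$ is a sense-preserving homeomorphism,
\[
\Psi(w,w')=\arg\frac{w-w'}{g(w)-g(w')}
\]
has a continuous branch on $\{w\neq w'\}$. It is symmetric, because $\Psi(w,w')-\Psi(w',w)$ is both constant and antisymmetric. We take $\Theta(z,\lambda)=\Psi(f(z),f(z+\lambda))$.

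We use the following form of David's theorem \cite{D}; see \cite[Theorem 1.3]{AGRS} and \cite[Section 20.4]{AIM}. A Beltrami coefficient $\mu$ which vanishes outside $D$ and has exponentially integrable distortion has a unique principal solution, that is, a homeomorphic solution equal to $z+O(1/z)$ at infinity. It maps $D$ into $2\overline D$. Every homeomorphic $W^{1,1}_{\rm loc}$ solution in $D$ is the principal solution followed by a conformal map. If $|\mu|$ is truncated at levels tending to $1$, the quasiconformal principal solutions converge locally uniformly to that of $\mu$. Also, quasiconformal principal solutions depend holomorphically on their coefficients \cite[Section 5.7]{AIM}.

A \emph{gauge} is a continuous non-decreasing function, defined for small $t\geq0$, which vanishes exactly at $0$. By Frostman's lemma \cite[Section II]{C}, a Borel set with $\Hm^\varphi(E)>0$ contains the compact support of a probability measure $\Lambda$ such that $\Lambda(\overline B(z,r))/\varphi(r)$ is bounded.

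\section{Multifractal spectra}

Theorem \ref{main} will follow from an estimate for finitely many points. The constant $1$ in \eqref{weak} and the constant $\frac12$ in \eqref{key} are both essential.

\begin{proposition}\label{prop}
There is an absolute constant $\gamma_0\in(0,\frac18]$ with the following property. Take finitely many points $z_j\in D$, masses $m_j>0$, parameters $|\gamma_j|\le\gamma_0$ and numbers $\lambda_j\neq0$, with $r_j=|\lambda_j|$ small enough in terms of $f$ and $D$. Put $T_j=\log(1/r_j)$ and
\[
t_j=16\sup_{r\ge r_j}\frac1{r^2}\sum\{m_i:\ |z_i-z_j|\le r,\ r_i\le r\}.
\]
Then there is a bounded Borel function $W\ge0$, vanishing outside a bounded set that depends only on $f$ and $D$, such that
\begin{equation}\label{weak}
|\{W\circ f>t\}|\le\frac1t\sum_{j:\,t_j>t}m_j\qquad(t>0)
\end{equation}
and
\begin{equation}\label{key}
\sum_jm_jX_{\gamma_j}(z_j,\lambda_j)\le\frac12\int W\|Dg\|^2+C_f\sum_jm_jT_j.
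\end{equation}
\end{proposition}

\subsection{Winding estimates}
We first check that the direction of $\lambda$ is irrelevant at our precision.

\begin{lemma}\label{circle}
For $z\in D$ and $r\le\frac12$, the oscillations of $L(z,\cdot)$ and $\Theta(z,\cdot)$ on $|\lambda|=r$ are at most $C_fT$, where $T=\log(1/r)$.
\end{lemma}

\begin{proof}
Let $\rho_-$ and $\rho_+$ be the extreme values of $|f-f(z)|$ on $\mathcal A=\{\zeta: r/2\le|\zeta-z|\le2r\}$. For $\rho_-<\rho<\rho_+$ the curve $g(\partial B(f(z),\rho))$ surrounds $z$ and meets $\mathcal A$, so it has length at least $r/2$ in $B(z,3r)$. Apply the Cauchy--Schwarz inequality on each circle and integrate in $\rho$. With \eqref{energy} and \eqref{jensen} this gives $\log(\rho_+/\rho_-)\le C_fT$, which is the claim for $L$. Consequently
\[
\int_{\mathcal A}\frac{|Df|}{|f-f(z)|}\le\Big(\int_{\mathcal A}K\Big)^{1/2}\Big(2\pi\log\frac{\rho_+}{\rho_-}\Big)^{1/2}\le C_frT.
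\]
So around each point of $\partial B(z,r)$ there is a circle with radius in $(r/4,r/2)$ on which $\arg(f-f(z))$ oscillates by at most $C_fT$. As $f$ is open, the same bound holds inside this circle. Boundedly many of these discs cover $\partial B(z,r)$.
\end{proof}

Next we attach a rotation number to each disc in the image. Fix $w_0$, put $z_0=g(w_0)$, and call $|g(w)-z_0|$ the \emph{level} of $w$. The largest level $R(\rho)$ in $\overline B(w_0,\rho)$ is attained only on the boundary. Choose a point $v$ attaining it and set
\[
\vartheta(\rho)=\Psi(w_0,v).
\]
Suppose that $w$ runs along a polygonal path with $k$ sides which avoids a point $v'$ and never exceeds the level of $v'$. Then $\Psi(v',w)$ changes by at most $(k+1)\pi$, since $g(v')-g(w)$ stays in a half-plane. In particular,
\begin{equation}\label{exposed}
|\Psi(v,w)-\vartheta(\rho)|\le2\pi\qquad\text{for }w\in B(w_0,\rho).
\end{equation}
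Also, if a polygonal path from $w_0$ with at most seven sides first reaches the level $R(\rho)$ at $v'$, then
\begin{equation}\label{firsthit}
|\Psi(w_0,v')-\vartheta(\rho)|\le10\pi.
\end{equation}
Indeed, if $v'\ne v$, compare $\Psi(v',w_0)$ with $\Psi(v',v)$ along $[w_0,v]$, and then $\Psi(v,v')$ with $\Psi(v,w_0)$ along the path.

Changes in $\vartheta$ will be summed over scales with a square function in the spirit of Dorronsoro \cite{Do}. For a matrix-valued $F\in L^2(\mathbb R)$ with mean $F_I$ on a dyadic interval $I$, put
\[
\var(F,I)=\sup\sum_i\Big\|\int_{I_i}(F-F_I)\Big\|^2,
\]
where the supremum is over families of disjoint intervals $I_i\subset I$. For $F\in L^2(\C)$ and a dyadic square $Q$ of side $\ell$, let $Q^*=69Q$ and
\[
\beta(F,Q)=\frac1\ell\sum_{I\times I'\subset Q^*}\left(\int_{I'}\var(F(\cdot,y),I)\,dy+\int_I\var(F(x,\cdot),I')\,dx\right),
\]
where the sum is over dyadic squares of side $\ell$.

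\begin{lemma}\label{square}
We have $\sum_Q\beta(F,Q)\le C\int\|F\|^2$, where $Q$ runs over all dyadic squares.
\end{lemma}

\begin{proof}
On a line, write the Haar expansion $F-F_I=\sum_{k\ge0}\Delta_k^I$ on $I$, where $\Delta^I_k$ collects the dyadic subintervals of length $2^{-k}|I|$. Only two end pieces of $I_i$, each at most that long, contribute to $\int_{I_i}\Delta_k^I$. Hence $\sum_i\|\int_{I_i}\Delta^I_k\|^2\le2^{1-k}|I|\int_I\|\Delta_k^I\|^2$. By the Minkowski and Cauchy--Schwarz inequalities,
\[
\frac{\var(F,I)}{|I|}\le C\sum_k2^{-k/2}\int_I\|\Delta^I_k\|^2.
\]
Sum over $I$ with Bessel's inequality, and integrate over the lines.
\end{proof}

\begin{lemma}\label{winding}
Let $w_0$ lie in a dyadic square $Q$ of side $\ell$, and let $8\ell\le\rho\le\rho'\le32\ell$. For each power of two $S$ with $R(\rho)\le S<2R(\rho')$, choose any matrix field $F_S\in L^2(\C)$. Then
\[
|\vartheta(\rho')-\vartheta(\rho)|\le C\sum_S\left(1+\frac1{S\ell}\int_{Q^*\cap\{|g-z_0|\le S\}}\|Dg-F_S\|+\frac{\beta(F_S,Q)}{S^2}\right).
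\]
\end{lemma}

\begin{proof}
Take $y_0\in(0,\ell)$ and $y_1\in(32\ell,33\ell)$. Go from $w_0$ to $w_0+iy_0$, then horizontally to the boundary of the axis-parallel square with centre $w_0$ and side $2y_1$, and then around this square. Stop on first reaching the level $R(\rho')$. This happens before the circuit closes, since $g$ is open. The path is simple, lies in $Q^*$, has at most seven sides, and stays below the level $R(\rho)$ on its first side.

By \eqref{firsthit}, it suffices to bound the change of $\arg(g-z_0)$ along the path after it first reaches $R(\rho)$. Cut this part where the level first reaches each power of two. Every resulting arc has its own $S$ such that its image $\Gamma$ lies in $\overline B(z_0,S)$ and has both endpoints outside $B(z_0,S/2)$. Let $2\pi n_S$ be the absolute value of the change of argument of $\Gamma$ about $z_0$.

Let $\zeta$ be the first point of the image path on $\partial B(z_0,S/4)$. The initial arc from $z_0$ to $\zeta$ misses $\Gamma$. So if we close $\Gamma$, or a subarc of it, by a path outside $\overline B(z_0,S/4)$, the closed curve has the same index about $z_0$ and $\zeta$. It follows that $\Gamma$ winds at least $n_S-C$ times about $\zeta$. It therefore contains at least $n_S-C$ successive subarcs which begin and end on the ray $\{\zeta+t(\zeta-z_0):t>0\}$ and wind once about $\zeta$. Each of them also winds once about $z_0$, and so meets the opposite ray from $z_0$. Thus the component of $g-z_0$ in the direction $\zeta-z_0$ falls from at least $S/4$ to at most $0$, and rises back, at least $n_S-C$ times.

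The dyadic grid of side $\ell$ cuts the arc into boundedly many segments. One of them, lying over a dyadic interval $I$, contains $n_S/C-C$ rises and as many falls. Keep the rises or the falls, whichever have sign opposite to the corresponding component of $(F_S)_I$. For almost all $y_0,y_1$ the map $g$ is absolutely continuous on this segment, so each of the intervals $I_i$ that we keep satisfies
\[
\frac S4\le\int_{I_i}\|Dg-F_S\|+\Big\|\int_{I_i}(F_S-(F_S)_I)\Big\|.
\]
Their number is therefore at most
\[
\frac8S\int_{I\cap\{|g-z_0|\le S\}}\|Dg-F_S\|+\frac{64}{S^2}\var(F_S,I).
\]
Sum over the possible segments and over $S$, and average over $y_0$ and $y_1$.
\end{proof}

\subsection{The weight}
We now take the data of Proposition \ref{prop}. Put
\[
w_j=f(z_j),\qquad \rho_j=\min_{|z-z_j|=r_j}|f(z)-w_j|,
\]
and let $R_j$ and $\vartheta_j$ be the functions above for the centre $w_j$. Then $R_j(\rho_j)=r_j$, and we may assume $\rho_j\le1/32$. By Lemma \ref{circle},
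\begin{equation}\label{reduce}
|L(z_j,\lambda_j)-\log(1/\rho_j)|+|\Theta(z_j,\lambda_j)-\vartheta_j(\rho_j)|\le C_fT_j.
\end{equation}
For a set $E$ in the image plane write
\[
\nu(E)=|g(E)|,\qquad d(E)=\diam g(E),\qquad A(E)=\max\{\nu(E),d(E)^2/16\}.
\]
Let $B$ be an open disc of radius at most $100$. We say that $B$ \emph{counts} $j$ if $w_j\in B$ and $\rho_j$ does not exceed the radius of $B$, and we let $m(B)$ be the sum of the masses it counts. Define $m(Q)$ in the same way for dyadic squares of side at most $1$, with the side in place of the radius. Let $W$ be the least non-negative function such that
\begin{align}
W&\ge\frac{m(B)}{A(100B)}&&\text{on }B,\label{W1}\\
W&\ge\frac{m(Q)}{64S^2}&&\text{on }\{w\in Q^*:\dist(g(w),g(Q))\le S\},\label{W2}
\end{align}
for all such $B$ and $Q$ and all powers of two $S\ge d(5Q)/2$. Enlarging the disc in the denominator to obtain the weak type constant $1$ is a device of Nazarov, Treil and Volberg \cite{NTV}.

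\begin{lemma}
The function $W$ satisfies \eqref{weak}.
\end{lemma}

\begin{proof}
Consider the discs and squares for which a right-hand side above exceeds $t$. If $B$ counts $i$ and $j$, then $r_i$ and $|z_i-z_j|$ are at most $d(100B)$. For a square they are at most $d(5Q)\le2S$. Hence our discs and squares count only indices with $t_j>t$. In particular $W\le\max_jt_j$.

For each maximal square $Q$ of the family put $S_Q=(m(Q)/64t)^{1/2}$ and
\[
Z_Q=\{w\in Q^*:\dist(g(w),g(Q))\le2S_Q\}.
\]
Since $d(5Q)\le2S_Q$, the set $Z_Q$ contains $5Q$, and $\nu(Z_Q)\le16\pi S_Q^2\le m(Q)/t$. It also contains every set on which \eqref{W2} forces $W>t$ by means of a subsquare of $Q$.

Discard each disc that meets a maximal square whose side is at least the radius of the disc. Such a disc lies in the corresponding $Z_Q$. From the other discs choose disjoint $B_i$ such that the discs $5B_i$ cover them all. If a maximal square $Q$ meets some $B_i$, its side is smaller than the radius of $B_i$, so $Z_Q\subset100B_i$. Discard these squares too.

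Now $\{W>t\}$ is covered by the discs $100B_i$, which have $\nu(100B_i)\le m(B_i)/t$, and by the sets $Z_Q$ of the remaining squares. These squares and the $B_i$ are pairwise disjoint, so no mass is counted twice.
\end{proof}

\subsection{Good circles}
Let $V_j(\rho)$, $d_j(\rho)$ and $A_j(\rho)$ be the values of $\nu$, $d$ and $A$ on $B(w_j,\rho)$, and put $P_j=V_jd_j^2$. The circles about $w_j$ with radii in $(\rho_j,2\rho_j)$ have $g$-images of length at least $r_j$. Since $K\in L^2_{\rm loc}$,
\[
r_j^2\le C\int_{B(w_j,2\rho_j)}\|Dg\|^2\le C_fV_j(2\rho_j)^{1/2}.
\]
Therefore
\begin{equation}\label{total}
\log\frac{P_j(10^4)}{P_j(2\rho_j)}\le C_fT_j.
\end{equation}
Call a radius $\rho\in[4\rho_j,1]$ \emph{good} for $j$ if
\begin{equation}\label{good}
\left|\log\frac{P_j(\rho')}{P_j(\rho)}\right|\le\frac1{50}\left|\log\frac{\rho'}{\rho}\right|\qquad\text{for all }\rho'\in[2\rho_j,10^4].
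\end{equation}
The same inequality then holds for $V_j$, $d_j^2$ and $A_j$. We also call $B(w_j,\rho)$ and its boundary good. Let $\Good_j$ be the set of $\sigma$ such that $e^{-\sigma}$ is good for $j$. Apply the weak type inequality for the maximal function to the Stieltjes measure of $-\log P_j(e^{-\sigma})$. By \eqref{total},
\begin{equation}\label{fewbad}
\big|[0,\log(1/\rho_j)]\setminus\Good_j\big|\le C_fT_j.
\end{equation}

\begin{lemma}\label{separation}
If good circles $\partial B(w_i,\rho)$ and $\partial B(w_j,\rho')$ are at distance at most $2\rho$ from each other, then $\rho'<8\rho$.
\end{lemma}

\begin{proof}
Otherwise $y=4\rho/\rho'\le\frac12$. The disc $B(w_i,\rho)$ lies between the circles about $w_j$ of radii $(1\pm y)\rho'$, and $B(w_j,\rho')\subset B(w_i,3\rho')$. Using \eqref{good} for $j$ and then for $i$, we get the contradiction
\[
V_i(\rho)\le\frac{4y}{50}V_j(\rho')\le\frac{4y}{50}\cdot\frac{3\rho'}\rho V_i(\rho)=\frac{48}{50}V_i(\rho).\qedhere
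\]
\end{proof}

Let $\chi_j$ be the indicator function of the union of the good circles about $w_j$. We claim that
\begin{equation}\label{U}
U(w):=\sum_j\frac{m_j\chi_j(w)}{A_j(10^4|w-w_j|)}\le W(w).
\end{equation}
Indeed, let $\rho$ be the least radius of a good circle through $w$. By Lemma \ref{separation}, $B=B(w,8\rho)$ counts every $j$ with $\chi_j(w)=1$. Also $100B\subset B(w_j,10^4|w-w_j|)$ for these $j$, so \eqref{W1} applies.

Next we compute the energy on one circle. Fix $j$, drop it from the notation where convenient, and put $G(\sigma,\theta)=g(w_j+e^{-\sigma+i\theta})$. Let $c_k(\sigma)$ be the Fourier coefficients of $G(\sigma,\cdot)$, which are locally absolutely continuous in $\sigma$. Write $c=c_1$, $a=2\pi|c|^2$, $A=A_j(e^{-\sigma})$, and
\begin{gather*}
\eta^2=|G_\theta-ice^{i\theta}|^2+|G_\sigma+i\gamma ce^{i\theta}|^2,\\
\mathcal E=\int_0^{2\pi}\|DG\|^2d\theta,\qquad \delta=\int_0^{2\pi}\eta^2\,d\theta,\qquad \xi_j=\frac\delta{2A}.
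\end{gather*}
Thus $\xi_j$ measures how far $G(\sigma,\cdot)$ is from a uniformly parametrized circle that turns with speed $\gamma$. For almost every $\sigma$ we have $V_j=\pi\sum k|c_k|^2$ and $d_j\le2|c|+\sqrt{\pi\delta/2}$. Since $k\le k^2/2$ for $k\ne1$, we obtain the first of the inequalities
\begin{equation}\label{area}
2A\le a+\delta/2,\qquad |c|\le d_j\le4\sqrt A,
\end{equation}
and the others are immediate. Expanding the squares gives
\begin{equation}\label{identity}
\mathcal E=a(1+\gamma^2)-4\pi\gamma\Im\big(\overline c\,(\dot c+i\gamma c)\big)+\delta,
\qquad 2\pi|\dot c+i\gamma c|^2\le\delta.
\end{equation}
Let $Y_j=\{\sigma\in\Good_j:\xi_j\le1\}$. Put $\omega_j=-\Im(\dot c/c)$ on $Y_j$ and $\omega_j=0$ elsewhere, and let $q_j=1-\gamma_j^2+2\gamma_j\omega_j$. We claim that almost everywhere on $\Good_j$,
\begin{equation}\label{onecircle}
\frac{\mathcal E}{2A}\ge q_j+\frac{\xi_j}4,\qquad |\omega_j|\le2,\qquad 0\le q_j\le\frac32.
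\end{equation}
On $Y_j$ we have $a/2A\ge1-\xi_j/2\ge\frac12$. Hence $|\omega_j-\gamma|\le\sqrt2$, which gives the last two bounds as $|\gamma|\le\frac18$. The first follows from $\mathcal E=aq_j+\delta$. If $\xi_j>1$, then \eqref{identity} and \eqref{area} give $\mathcal E\ge\frac78(a+\delta)\ge\frac78(2A+\delta/2)$, so $\mathcal E/2A\ge1+\xi_j/4$.

Define the \emph{deficit}
\[
\Def=\int(W-U)\|Dg\|^2+\sum_jm_j\int_{\Good_j}\xi_j\,d\sigma.
\]
With $A^*=A_j(10^4e^{-\sigma})$ we have $\frac12\int U\|Dg\|^2=\sum_jm_j\int_{\Good_j}\mathcal E/(2A^*)\,d\sigma$. On $\Good_j$ the ratio $A/A^*$ is at least $\frac12$ and at least $1-\log(A^*/A)$. Moreover $\int_{\Good_j}\log(A^*/A)\,d\sigma\le C_fT_j$ by \eqref{total}. Hence \eqref{U} and \eqref{onecircle} give
\begin{equation}\label{lower}
\frac12\int W\|Dg\|^2\ge\sum_jm_j\int_{\Good_j}q_j\,d\sigma+\frac\Def8-C_f\sum_jm_jT_j.
\end{equation}
If all $\gamma_j=0$, then \eqref{key} already follows from this, \eqref{reduce} and \eqref{fewbad}. That case is all we need for Theorem \ref{compression}.

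\subsection{Proof of Proposition \ref{prop}}
It remains to compare $\int\omega_j$ with $\vartheta_j(\rho_j)$. To this end we split $Dg$ into a part controlled by the deficit and a part that causes only bounded winding at each scale.

\begin{lemma}\label{split}
There is a measurable function $\iota:\C\to[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] $\int W(1-\iota)\|Dg\|^2\le C\Def$.
\item[(ii)] Almost every $w$ with $\iota(w)>0$ lies on a good circle $\partial B(w_i,\rho)$ such that $\|Dg(w)\|\le2d_i(\rho)/\rho$.
\item[(iii)] For every disc $B$ of radius $\ell\le2$ and all $z_0\in\C$ and $S>0$,
\[
\int_{B\cap\{|g-z_0|\le S\}}\iota\|Dg\|\le CS\ell.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the uncentred maximal operator in $\theta$. Call a point of a good circle \emph{regular} if $\eta\le\mathcal M\eta<|c|/10$ there. Define $U_0$ like $U$, but with $\chi_j$ restricted to regular points. Put $\iota=U_0/W$ where $W>0$, and $\iota=0$ elsewhere.

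At regular points $\|DG\|\le2|c|$, which gives (ii). At almost all other points of a good circle $\|DG\|\le21\mathcal M\eta$, so these points carry energy at most $C\delta$. As $W(1-\iota)=(W-U)+(U-U_0)$, this proves (i).

If $\theta$ is regular and $|\theta-\theta'|\le\pi$, then
\[
|G(\sigma,\theta)-G(\sigma,\theta')|\ge\Big(\frac2\pi-\frac1{10}\Big)|c||\theta-\theta'|\ge\frac12|c||\theta-\theta'|.
\]
So on each good circle, the line integral of $\|Dg\|$ over the regular points with $|g-z_0|\le S$ is at most $CS$. By \eqref{W1} we have $W\ge m(B(w_j,100\rho))/A_j(10^4\rho)$ on $\partial B(w_j,\rho)$. Therefore the integral in (iii) is at most
\[
CS\sum_j\int_{J_j}\frac{m_j\,d\rho}{m(B(w_j,100\rho))},
\]
where $J_j$ is the set of good radii for $j$ whose circles meet $B$. We show that the sum is at most $C\ell$.

By Lemma \ref{separation}, all the radii $\rho>\ell$ that occur are within a factor $8$ of each other. So each of the corresponding discs $B(w_j,100\rho)$ counts all indices that have such a radius. Since $|J_j|\le2\ell$, these radii contribute at most $2\ell$.

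Now fix $\rho\le\ell$, and take a maximal disjoint family of discs $B(w_j,\rho)$ with $\rho\in J_j$. Each lies in $3B$, and $3B\subset B(w_j,5\ell)$. By \eqref{good}, each has $\nu$-measure at least $(\rho/5\ell)^{1/50}\nu(3B)$, so there are at most $(5\ell/\rho)^{1/50}$ of them. The indices whose discs meet a given member of the family contribute at most $1$ to the sum of the integrands. Integration over $(0,\ell)$ gives $C\ell$.
\end{proof}

\begin{lemma}\label{rotation}
If $\gamma_0$ is below a suitable absolute constant, then
\[
\sum_jm_j\left|\vartheta_j(\rho_j)-\int\omega_j\,d\sigma\right|\le C_0\Def+C_f\sum_jm_jT_j,
\]
where $C_0$ is absolute and does not depend on $\gamma_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the error at each scale.} Let $k_j$ be the largest integer with $2^{-k_j-5}\ge\rho_j$, and let $I_k=[k\log2,(k+1)\log2]$. For $0\le k\le k_j$ put
\[
\tilde I_k=I_k\cup I_{k+1},\qquad \mathcal A_{jk}=\{w: 2^{-k-2}\le|w-w_j|\le2^{-k}\}.
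\]
Let $u(w)$ be the infimum of the radii $\rho$ of all good discs $B(w_i,\rho)$ with $|w-w_i|\le4\rho$. If $\tilde I_k$ meets $\Good_j$, then $0<u\le2^{-k}$ on $\mathcal A_{jk}$, and we set
\[
E_{jk}=\frac{2^k}{A_j(2^{-k})}\int_{\mathcal A_{jk}}u\,(1-\iota)\|Dg\|^2.
\]
Otherwise set $E_{jk}=0$. Define
\[
\epsilon_{jk}=|\tilde I_k\setminus\Good_j|+\log\frac{P_j(2^{1-k})}{P_j(2^{-k-3})}+\int_{\tilde I_k\cap\Good_j}\xi_j\,d\sigma+E_{jk}.
\]
Fix $w$ and $k$, and consider the $j$ for which $w\in\mathcal A_{jk}$ and $\tilde I_k$ meets $\Good_j$. The disc $B=B(w,2^{1-k})$ counts them all, and $A(100B)\le CA_j(2^{-k})$ by \eqref{good}. So their sum $\sum m_j/A_j(2^{-k})$ is at most $CW(w)$. The factors $2^ku(w)\le1$ have sum at most $2$ over $k$. Lemma \ref{split}(i) now gives $\sum_{j,k}m_jE_{jk}\le C\Def$. With \eqref{total} and \eqref{fewbad} we conclude that
\begin{equation}\label{sumeps}
\sum_{j,k}m_j\epsilon_{jk}\le C\Def+C_f\sum_jm_jT_j.
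\end{equation}

\emph{Step 2: the circles outside $Y_j$.} Suppose that $\tilde I_k$ meets $\Good_j$, and write $\rho=2^{-k}$ and $A=A_j(\rho)$. We show that
\begin{equation}\label{L1}
\int_{\tilde I_k\setminus Y_j}\int_0^{2\pi}\|DG\|\,d\theta\,d\sigma\le C\sqrt A\,\epsilon_{jk}.
\end{equation}
On $\Good_j\setminus Y_j$ the inner integral is at most $C(|c|+\sqrt\delta)\le C\sqrt A\,\xi_j$. It remains to bound $\rho^{-1}\int_{\mathcal N}\|Dg\|$, where $\mathcal N\subset\mathcal A_{jk}$ is the union of the circles about $w_j$ that are not good. Note that $|\mathcal N|\le C\rho^2\epsilon_{jk}$.

If a good circle $\partial B(w_i,\rho')$ meets $\mathcal A_{jk}$, then \eqref{good} for $j$ gives $d_i(\rho')\le d_j(\rho+2\rho')\le C\sqrt A(1+\rho'/\rho)$. So $\iota\|Dg\|\le C\sqrt A/u$ on $\mathcal A_{jk}$, by Lemma \ref{split}(ii). By the arithmetic-geometric mean inequality,
\[
\|Dg\|\le\frac{C\sqrt A}u+\frac u{\sqrt A}(1-\iota)\|Dg\|^2.
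\]
The last term contributes at most $\sqrt A\,E_{jk}$. For the first, let $t\le\rho/100$. A point of $\mathcal A_{jk}$ with $u<t$ lies in $4\overline{B'}$ for a good disc $B'$ of radius $\rho'<t$. This disc is contained in $\mathcal A'=\{\rho/8<|w-w_j|<2\rho\}$, and \eqref{good} for $B'$ gives $\nu(B')\ge(\rho'/3\rho)^{1/2}V_j(\rho)$. By the Vitali covering lemma,
\[
|\mathcal A_{jk}\cap\{u<t\}|\le Ct^{3/2}\rho^{1/2}\frac{\nu(\mathcal A')}{V_j(\rho)}\le Ct^{3/2}\rho^{1/2}\epsilon_{jk}.
\]
In the last step we used that $V_j(2\rho)\le CV_j(\rho/8)$, again by \eqref{good}. Summing over $t=2^{-i}\rho/100$ gives $\int_{\mathcal N}u^{-1}\le100|\mathcal N|/\rho+C\rho\epsilon_{jk}\le C\rho\epsilon_{jk}$. This proves \eqref{L1}.

\emph{Step 3: scales with small error.} Let $\epsilon_0\le\frac1{10}$ be a small absolute constant. Fix $j$. For $0\le k\le k_j+1$ choose $\sigma_k\in I_k$, taking $\sigma_k\in\Good_j$ with $\xi_j(\sigma_k)\le2\epsilon_0$ whenever possible. Write $\vartheta^k=\vartheta_j(e^{-\sigma_k})$.

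Suppose that $\epsilon_{jk}\le\epsilon_0$. Then such a choice is possible for both $\sigma_k$ and $\sigma_{k+1}$. On these two circles $|c|\ge\sqrt A/2$ by \eqref{area}, and $|G-c_0-ce^{i\theta}|\le C\sqrt{\epsilon_0A}$. Since $|G_\sigma|\le\gamma_0|c|+\eta$, the estimate \eqref{L1} also gives
\[
\int_{\tilde I_k}\int_0^{2\pi}|G_\sigma|\,d\theta\,d\sigma\le C\sqrt A\,(\gamma_0+\sqrt{\epsilon_0}).
\]
We fix $\epsilon_0$ and an upper bound for $\gamma_0$ so that the last two estimates are below $\sqrt A/1000$. Then $c_0$, $c$ and $G(\cdot,\theta_0)$, for some $\theta_0$, vary by at most $\sqrt A/1000$ on $\tilde I_k$.

Consider one of the two circles. Every $\zeta$ with $|\zeta-c_0|\le|c|/10$ is surrounded by the curve $G(\sigma,\cdot)$, so $f(\zeta)$ lies inside the circle. For $w=w_j+e^{-\sigma+i\theta}$ on the circle, write
\begin{equation}\label{factor}
\frac{w-f(\zeta)}{g(w)-\zeta}=\frac1c\cdot(w-f(\zeta))e^{-i\theta}\cdot\frac{ce^{i\theta}}{g(w)-\zeta}.
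\end{equation}
The middle factor has positive real part, and the last is within $\frac15$ of $1$. By connectedness there is a unique value $\phi_k$ of $\arg(1/c(\sigma_k))$ such that $|\Psi(w,f(\zeta))-\phi_k|<2$ for all such $w$ and $\zeta$. It depends only on the circle, and $|\phi_k-\vartheta^k|\le2+2\pi$ by \eqref{exposed}. The same holds for $k+1$.

The point $\zeta=c_0(\sigma_{k+1})$ is allowed for both circles. For this point, the two properties of the factors in \eqref{factor} persist along the segment $\theta=\theta_0$ that joins the circles. Hence $\phi_{k+1}$ is the continuation of $\phi_k$ along $\sigma\mapsto\arg(1/c(\sigma))$. By \eqref{L1},
\[
\phi_{k+1}-\phi_k=-\int_{\sigma_k}^{\sigma_{k+1}}\Im\frac{\dot c}c\,d\sigma=\int_{\sigma_k}^{\sigma_{k+1}}\omega_j\,d\sigma+O(\epsilon_{jk}).
\]
We sum this over each maximal run of indices with $\epsilon_{jk}\le\epsilon_0$, and replace $\phi_k$ by $\vartheta^k$ only at the ends of the run. Let $\mathcal B_j$ be the set of the other indices $k\le k_j$. There are at most $1+\#\mathcal B_j$ runs, and $\#\mathcal B_j\le\sum_k\epsilon_{jk}/\epsilon_0$. As $|\omega_j|\le2$, we obtain
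\begin{equation}\label{runs}
\left|\vartheta^{k_j+1}-\vartheta^0-\int\omega_j\,d\sigma\right|\le C+C\sum_k\epsilon_{jk}+\sum_{k\in\mathcal B_j}|\vartheta^{k+1}-\vartheta^k|.
\end{equation}

\emph{Step 4: the other scales.} For $k\in\mathcal B_j$ apply Lemma \ref{winding} with the square $Q\ni w_j$ of side $\ell=2^{-k-5}$. This square counts $j$. Every $S$ that occurs satisfies $S\ge R_j(8\ell)\ge d(5Q)/2$. Let $t=t(Q,S)$ be the largest power of two not exceeding $m(Q)/(64S^2)$, and choose $F_S=F^t$, where
\[
F^t=(1-\iota)\,Dg\,\chi_{\{W\ge t\}}.
\]
By \eqref{W2} we have $Dg-F_S=\iota Dg$ on the domain of integration in Lemma \ref{winding}. So Lemma \ref{split}(iii) bounds the integral term by $C$. The number of values of $S$, summed over $k\in\mathcal B_j$, is at most $2\#\mathcal B_j+\log_2(R_j(1)/r_j)$.

It remains to sum the terms with $\beta$, multiplied by $m_j$. For fixed $Q$, different values of $S$ give different $t$. By Lemmas \ref{square} and \ref{split}(i), the sum is therefore at most
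\[
\sum_{Q,S}\frac{m(Q)}{S^2}\beta(F^{t(Q,S)},Q)\le C\sum_{t\in2^{\mathbb Z}}t\int\|F^t\|^2\le C\int W(1-\iota)\|Dg\|^2\le C\Def.
\]

\emph{Step 5: the two ends.} By compactness $|\vartheta^0|\le C_f$. The radius $e^{-\sigma_{k_j+1}}$ lies between $\rho_j$ and $32\rho_j$. We apply Lemma \ref{winding} at most five times with $F_S=0$, sum the geometric series in $S$, and use the Cauchy--Schwarz inequality and \eqref{energy}. This gives
\[
|\vartheta_j(\rho_j)-\vartheta^{k_j+1}|\le C_fT_j+C\left(\int_{B(z_j,C_f)}\frac{K+1}{\max\{|z-z_j|,r_j\}^2}\right)^{1/2}.
\]
By \eqref{jensen} the last integral is at most $C_fT_j^2$. Combining Steps 4 and 5 with \eqref{runs} and \eqref{sumeps} proves the lemma.
\end{proof}

Now decrease $\gamma_0$ so that $2\gamma_0C_0\le\frac18$. By \eqref{reduce}, \eqref{fewbad} and Lemma \ref{rotation},
\[
\sum_jm_jX_{\gamma_j}(z_j,\lambda_j)\le\sum_jm_j\int_{\Good_j}q_j\,d\sigma+\frac\Def8+C_f\sum_jm_jT_j.
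\]
Together with \eqref{lower} this gives \eqref{key}, and Proposition \ref{prop} is proved.\qed

\subsection{Proof of Theorem \ref{main}}
By admissibility there is $r_0>0$ such that, for $r\le r_0$, the function $b$ is decreasing, $\varphi(2r)\le4\varphi(r)$, and $b(r)$ is comparable to $\log(1/r)$.

\emph{Small $\gamma$.} Fix $M>0$. Let $E$ be the set of $z\in D$ for which there are arbitrarily small $\lambda$ with
\begin{equation}\label{bad}
\max_{|\gamma|\le\gamma_0}X_\gamma(z,\lambda)>\frac{b(|\lambda|)^2}{4p}-MT.
\end{equation}
This is a $G_\delta$ set. Suppose that $\Hm^\varphi(E)>0$, and take a Frostman measure $\Lambda$ on it. Given a small $r_*$, cover the support of $\Lambda$ by finitely many discs $B(z_j,r_j)$, where $r_j=|\lambda_j|\le r_*$ and $(z_j,\lambda_j)$ satisfies \eqref{bad} with the parameter $\gamma_j$. Partition the support into Borel sets $E_j\subset B(z_j,r_j)$, omit those of measure zero, and put
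\[
m_j=\epsilon\,\Lambda(E_j)/T_j.
\]
Below, constants $C'$ are independent of $\epsilon$ and $r_*$.

For $r_j\le r\le r_0$, the sum in the definition of $t_j$ is at most
\[
\frac{\epsilon\,\Lambda(\overline B(z_j,2r))}{\log(1/r)}\le C'\epsilon\,r^2e^{b(r)}\le C'\epsilon\,r^2e^{b_j},\qquad b_j=b(r_j).
\]
For $r>r_0$ it is at most $\epsilon$. Hence $t_j\le e^{b_j-N}$, where $N=-\log(C'\epsilon)$ is as large as we wish. For small $r_*$ we have $b_j\ge N$.

Let $W$ be given by Proposition \ref{prop} and write $\tilde W=W\circ f$. We use $pK\le\log t+(pK-\log t)_+$ and $\int_1^\infty(pK-\log t)_+\,dt\le e^{pK}$. Integrating over the sets $\{\tilde W>t\}$ and applying \eqref{weak}, we find
\begin{align*}
\int\tilde W(K+1)\le{}&\int\min\{\tilde W,1\}(K+1)+\frac1p\int_{\{\tilde W>1\}}e^{pK}\\
&+\sum_jm_j\left(\frac{(b_j-N)^2}{2p}+b_j\right).
\end{align*}
As $r_*\to0$ we have $\sum m_j\to0$, so $\tilde W\to0$ in measure by \eqref{weak}. Since $\tilde W$ vanishes outside a fixed bounded set, the two integrals on the right tend to $0$. Now combine \eqref{bad}, \eqref{key} and \eqref{energy} with $(b_j-N)^2\le b_j^2-Nb_j$. The terms $b_j^2/4p$ cancel, and we are left with
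\[
\sum_jm_j\left(\frac{Nb_j}{4p}-C'T_j\right)\le o(1)\qquad\text{as }r_*\to0.
\]
If $\epsilon$ is fixed small enough, the left-hand side is at least $\sum m_jT_j=\epsilon$. This contradiction shows that $\Hm^\varphi(E)=0$. Letting $M$ and $D$ run through sequences proves \eqref{maineq} uniformly for $|\gamma|\le\gamma_0$, for every $p$ and $f$.

\emph{General $\gamma$.} Let $\mu$ be the Beltrami coefficient of $f$ and put $K_n=\min\{K,n\}$. For $\Re\zeta>0$ let $f_{\zeta,n}$ be the quasiconformal principal solution with the coefficient
\[
\frac{\mu}{|\mu|}\,\frac{K_n-1}{K_n-1+2\zeta}\,\chi_D,
\]
understood as $0$ where $\mu=0$. We use the branch of $\Theta$ that vanishes at infinity. For distinct $z,z+\lambda\in D$, let $\tau(\zeta)$ be the value of $L-i\Theta+\log(3\diam D)$ for $f_{\zeta,n}$. It is holomorphic and has positive real part. By the Schwarz--Pick lemma, $x|\tau'(x)|\le\Re\tau(x)$ for $x>0$. Hence
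\[
\frac d{dx}\Re\left[\frac{(x+i\gamma)^2}x\,\tau(x)\right]\ge\Big(1+\frac{\gamma^2}{x^2}\Big)\big(\Re\tau(x)-x|\tau'(x)|\big)\ge0.
\]
Note that $X_\gamma=\Re[(1+i\gamma)^2(L-i\Theta)]$. Compare $x=1$ with an integer $x=N\geq1$, and let $n\to\infty$. For the limit maps $f_1$ and $f_N$, and for $|\gamma|\le N\gamma_0$, we get
\[
X_\gamma^{f_1}(z,\lambda)\le N\,X^{f_N}_{\gamma/N}(z,\lambda)+C(N,D).
\]
The distortion of $f_N$ is at most $1+(K-1)/N$, so it is $pN$-exponentially integrable. Apply the first part of the proof to $f_N$. Since $N\cdot b^2/(4pN)=b^2/4p$, this gives \eqref{maineq} for $f_1$ almost everywhere in $D$, uniformly for $|\gamma|\le N\gamma_0$. In $D$ the map $f$ is $f_1$ followed by a conformal map, which changes $L$ and $\Theta$ by $O(1)$ as $\lambda\to0$. As $N$ and $D$ are arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem \ref{spectra}}
For $\varphi(t)=t^s\log(1/t)$ we have $b(r)=(2-s)\log(1/r)$. So $E_f$ is null for this gauge by Theorem \ref{main}, and hence for every gauge bounded by a multiple of it. If the upper limit is infinite, there are $r_n\to0$ with $b(r_n)=(2-s)T_n+a_n$ and $a_n\to\infty$. Theorem \ref{example} with $M_n=(2-s)a_n/2p$ then gives a map $f$ and a set $E\subset E_f$ with $\Hm^\varphi(E)>0$.\qed

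\section{Dimension compression}

We now prove Theorem \ref{compression}. Take $\varphi(t)=t^s$ and $\gamma=0$ in Theorem \ref{main}. At $\Hm^s$-almost every $z$ it gives
\[
(2-s)T-\log T-2\sqrt{pL}\to\infty\qquad\text{as }\lambda\to0.
\]
In particular $\sqrt L=O(T)$, so the same holds with $\frac12\log L$ in place of $\log T$. By \eqref{gauge}, this means that
\begin{equation}\label{littleo}
\frac{|\lambda|^s}{h(|f(z+\lambda)-f(z)|)}\to0.
\end{equation}
We may assume that $\Hm^h(f(E))<\infty$ and that \eqref{littleo} holds on all of $E$. Fix $\epsilon>0$. For large $k$, let $E_k$ consist of the $z\in E$ such that $|z'-z|^s\le\epsilon h(|f(z')-f(z)|)$ whenever $|f(z')-f(z)|\le1/k$. Pulling back fine covers of $f(E_k)$ gives $\Hm^s(E_k)\le\epsilon\Hm^h(f(E))$. The sets $E_k$ increase to $E$, and $\Hm^s$ is a regular outer measure. So the same bound holds for $E$, and letting $\epsilon\to0$ gives $\Hm^s(E)=0$.

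For the converse choose $t_n\to0$ with $\tilde h(t_n)/h(t_n)\to0$, and put
\[
L_n=\log\frac1{t_n},\qquad \eta_n=\max\Big\{\frac{\tilde h(t_n)}{h(t_n)},\frac1{L_n}\Big\},\qquad r_n^s=\sqrt{\eta_n}\,h(t_n).
\]
Then $T_n=\log(1/r_n)$ is comparable to $\sqrt{L_n}$, and
\[
b(r_n)-2\sqrt{pL_n}=\frac{2-s}{2s}\log\frac1{\eta_n}+O(1)\to\infty.
\]
Hence $M_n=(b(r_n)^2/4p-L_n-1)/T_n\to\infty$. Theorem \ref{example} with $\gamma=0$ gives $f$ and $E$ such that $\Hm^s(E)>0$ and $|f(z+\lambda)-f(z)|\le t_n/e$ for $z\in E$ and $|\lambda|=r_n$. Thus $f(E)$ is covered by at most $2r_n^{-s}$ sets of diameter at most $t_n$. Since $r_n^{-s}\tilde h(t_n)\le\sqrt{\eta_n}\to0$, we have $\Hm^{\tilde h}(f(E))=0$.\qed

\section{Examples}

It remains to prove Theorem \ref{example}. As in \cite{Zap,CH,H3} we use nested annuli, and on each annulus we use a radial spiral map of the type in \cite{H1}. Our generations are very sparse, and each annulus spans many scales. The integral of $e^{pK}$ over it is then proportional to the number of these scales, and this produces the logarithm in the definition of $b$.

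We may assume that $1\le M_n\le T_n$. Passing to a subsequence, we arrange that $\sum1/M_n<\infty$ and that each $r_n$ is as small as we wish in terms of the earlier generations. Put
\[
R_n^2=\frac{\varphi(r_n)}{M_nT_n},\qquad y_n=\log\frac{R_n}{2r_n}=\frac{b(r_n)-\log(4M_n)}2.
\]
By admissibility $y_n$ is comparable to $T_n$. We also require that $\sum_{k<n}y_k^2\le T_n$.

\emph{The set.} Start with the single centre $0$, and put $r_0=N_0=1$. Given the $N_{n-1}$ centres of generation $n-1$, choose an integer $k_n$ such that $N_n=k_nN_{n-1}$ satisfies $1\le N_n\varphi(r_n)\le2$. For each old centre $a$, place $k_n$ new centres in $B(a,r_{n-1}/4)$ at mutual distances at least $s_n=r_{n-1}/(C\sqrt{k_n})$. Since $R_n^2/\varphi(r_n)\le1/T_n$, for small $r_n$ we have $R_n\le\min\{s_n,r_{n-1}\}/100$. Let
\[
E=\bigcap_n\bigcup_a\overline B(a,R_n),
\]
where $a$ runs over the centres of generation $n$. Then $E$ lies in the $N_n$ discs $B(a,r_n/2)$, which gives the covering statement. As $N_nr_n^2\to0$, the set $E$ has zero area.

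Let $\Lambda$ be the probability measure on $E$ which gives the mass $1/N_n$ to each disc of generation $n$. A disc of radius $r\in[r_n,r_{n-1}]$, where $n\ge2$, meets at most $C(1+r^2/s_n^2)$ of them. Since $\varphi(t)/t^2$ is non-increasing, its measure is at most
\[
C\varphi(r_n)+Cr^2\frac{\varphi(r_{n-1})}{r_{n-1}^2}\le C\varphi(r).
\]
Hence $\Hm^\varphi(E)>0$.

\emph{The mapping.} Let $\psi_n$ be the identity outside the discs $B(a,R_n)$ of generation $n$. In each of them put
\[
\psi_n(z)=a+(z-a)\exp\left(-\frac{y^2}{p(1+i\gamma)}\right),\qquad y=\min\Big\{\log\frac{R_n}{|z-a|},\,y_n\Big\}.
\]
This homeomorphism preserves $B(a,R_n)$, and on $B(a,2r_n)$ it is a contracting similarity. On the annulus between them,
\[
|D\psi_n|\le\Big(1+\frac{2y}p\Big)\exp\Big(-\frac{y^2}{p(1+\gamma^2)}\Big).
\]
So the maps $f_n=\psi_1\circ\dots\circ\psi_n$ are uniformly Lipschitz, and they converge uniformly to a Lipschitz map $f$. Outside the discs of generation $n+1$ we have $f=f_n$, and $f$ maps each of these closed discs into its image under $f_n$. Two distinct points eventually do not share a disc, so $f$ is injective. It is the identity near infinity, and therefore a homeomorphism of $\C$.

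In logarithmic coordinates on an annulus, the derivative of $\psi_n$ sends $1$ to $1+\alpha$ and $i$ to $i$, where $\alpha=2y/(p(1+i\gamma))$. So on this annulus
\[
K_f\le\frac{1+|1+\alpha|^2}{1+\Re\alpha}\le2+\frac{|\alpha|^2}{\Re\alpha}=2+\frac{2y}p,
\]
that is, $e^{pK_f}\le e^{2p}R_n^2/|z-a|^2$. Outside the annuli $K_f=1$ almost everywhere. The integral of $e^{pK_f}$ over all the annuli is at most
\[
2\pi e^{2p}\sum_nN_nR_n^2\,y_n\le4\pi e^{2p}\sum_n\frac1{M_n}<\infty.
\]
Thus $f$ has $p$-exponentially integrable distortion.

\emph{Compression and rotation.} Take the branch of $\Theta$ that vanishes near infinity. For two points in a disc $B(a,2r_n)$ of generation $n$, the map $f_n$ satisfies
\[
L-i\Theta=T+\sum_{k\le n}\frac{y_k^2}{p(1+i\gamma)}.
\]
That this is the correct branch is seen by multiplying all exponents by a parameter in $[0,1]$, which deforms $f_n$ to the identity. The map $f_n^{-1}\circ f$ moves points by at most $2R_{n+1}\le r_n/50$, so it changes $T$ and $\Theta$ by $O(1)$ for pairs at distance at least $r_n$. Hence for $z\in E$ and $|\lambda|=r_n$ the map $f$ satisfies
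\[
L-i\Theta=\frac{y_n^2}{p(1+i\gamma)}+O(T_n).
\]
This gives $\Theta=\gamma L+O(T_n)$ and, for large $n$,
\[
X_\gamma=\frac{y_n^2}p+O(T_n)\ge\frac{b(r_n)^2}{4p}-O\big(T_n\log(4M_n)\big)\ge\frac{b(r_n)^2}{4p}-M_nT_n.
\]
Theorem \ref{example} is proved.\qed

\end{document}
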